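\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem 3.1}
\newtheorem*{theoremB}{Theorem 5.1}
\newtheorem*{remark}{Remark}

\title{Non-closed Geodesics in Pseudo-Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a pseudo-Riemannian manifold all of whose geodesics are closed is Riemannian or anti-Riemannian. This answers a question of Mounoud and Suhr in every dimension and signature. More precisely, if all spacelike or all timelike geodesics of an indefinite metric are closed, then the closed lightlike geodesics lie in a countable union of hypersurfaces of the light cone bundle. An example shows that such a hypersurface can occur. We also show that a Lorentzian manifold all of whose spacelike geodesics are closed contains no closed timelike curve, unless it is compact and of one of two special topological types.
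\end{abstract}

\section{Introduction}

By Wadsley's Theorem \cite{Wadsley}, the geodesics of a Riemannian manifold have a common period as soon as they are all closed. Much of the theory of such manifolds rests on this fact, see \cite{Besse}. For an indefinite metric it is easy to close up all geodesics of one causal type. The spacelike geodesics of de Sitter space are closed, and so are the timelike geodesics of anti-de Sitter space and the lightlike geodesics of the Einstein universe. The Lorentzian surfaces whose spacelike geodesics are closed come in infinite-dimensional families \cite{MS2}. Metrics whose lightlike geodesics are closed are studied in \cite{Guillemin,Suhr}.

Mounoud and Suhr \cite{MS} raised the question whether all the geodesics of an indefinite metric can be closed. They gave a negative answer for surfaces, and in any dimension under the additional assumption that the geodesic flow admits a periodic reparametrization. They also showed that Wadsley's Theorem cannot be used to remove this assumption: a variant of the Thurston--Sullivan flow \cite{Sullivan} is a type changing geodesic foliation by circles of unbounded length. To our knowledge the question has remained open in all dimensions greater than two. We settle it.

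\begin{theorem}\label{main}
A pseudo-Riemannian manifold all of whose geodesics are closed is Riemannian or anti-Riemannian.
\end{theorem}

We assume neither compactness nor any bound on the periods. The theorem follows from a local statement, in which a lightlike geodesic is allowed to close up with a change of speed.

\begin{theoremA}
Let $(M,g)$ be indefinite and let $\NN\subset TM$ be the bundle of lightlike vectors. There is a countable union $\mathcal Z$ of smooth hypersurfaces of $\NN$ such that every weakly closed vector of $\NN\setminus\mathcal Z$ is both a limit of non-closed spacelike vectors and a limit of non-closed timelike vectors.
\end{theoremA}

In particular, if all spacelike or all timelike geodesics are closed, then almost every lightlike geodesic is non-closed. The exceptional hypersurfaces cannot be avoided, see Section \ref{example}.

The proof compares two time scales. Suppose that the spacelike geodesics are closed. Homogeneity forces those of energy $s$ to have a period proportional to $s^{-1/2}$. Near an open set of closed lightlike geodesics, however, they drift by only $O(s)$ at each turn. So they have no time to leave, and their number of turns would have to grow continuously as $s$ tends to $0$. In the examples of \cite{MS} the lengths of the leaves blow up much faster, and this is what makes those examples possible.

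Theorem 3.1 does not compare spacelike and timelike geodesics with each other. In dimension two this is done by \cite[Theorem 6.1]{MS}: a Lorentzian surface whose spacelike geodesics are closed is finitely covered by a cylinder. It is even globally hyperbolic \cite{MS2}. The proofs rely on intersections of curves in a surface. In higher dimensions we obtain the following.

\begin{theoremB}
Let $(M,g)$ be a Lorentzian manifold of dimension $n\geq3$ all of whose spacelike geodesics are closed, and let $\widetilde M$ be its universal cover. Then either $M$ is non-compact and contains no closed timelike curve, or $M$ is compact and of one of the following types.
\begin{itemize}
\item[(a)] $\pi_1(M)$ is finite, $n$ is odd and $\widetilde M$ has the $\Z_2$-homology of $S^n$.
\item[(b)] $\pi_1(M)$ contains $\Z$ with finite index and $H^*(\widetilde M;\Z_2)\cong\Z_2[x]/(x^{m+1})$ with $m\deg x=n-1$.
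\end{itemize}
\end{theoremB}

Hence every Lorentzian manifold which is not a compact manifold of type (a) or (b) contains a non-closed geodesic that is spacelike or timelike. We have not been able to exclude these two types, nor to extend this last statement to higher index.

The proof of Theorem 5.1 starts from the observation that the geodesic flow moves the conormal bundle of a closed timelike curve along a positive Legendrian loop. The rigidity of such loops goes back to Colin, Ferrand and Pushkar' \cite{CFP}, Chernov and Nemirovski \cite{CN}, and Guillermou, Kashiwara and Schapira \cite{GKS}. The way we extract cohomological information is Bott's \cite{Bott}. For loops of cotangent fibres it was brought into contact geometry, together with the use of McCleary's theorem, by Frauenfelder, Labrousse and Schlenk \cite{FLS}; see also \cite{Dahinden}.

\subsection*{Notation}
Manifolds are smooth and second countable, and $M$ is connected of dimension $n$. We write $\pi\colon TM\to M$ for the projection and put $H(v)=g(v,v)$. A non-zero vector is spacelike, lightlike or timelike according as $H$ is positive, zero or negative. Lorentzian metrics have signature $(-,+,\dots,+)$.

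The (local) geodesic flow is denoted by $\phi_t$ and its generator by $X$. A vector $v\neq0$, or the geodesic it defines, is \emph{closed} if $\phi_T(v)=v$ for some $T>0$. It is \emph{weakly closed} if $\phi_T(v)=\lambda v$ for some $T,\lambda>0$, as in \cite{ABZ}. The two notions differ only for lightlike vectors.

\section{Wadsley's Theorem for Geodesic Flows}

The geodesic flow is homogeneous:
\begin{equation}\label{hom}
\phi_t(\rho v)=\rho\,\phi_{\rho t}(v)\qquad(\rho\neq0).
\end{equation}
The Liouville form $\theta$ on $TM$, defined by $\theta_v(\xi)=g(v,d\pi(\xi))$, is homogeneous of degree one and satisfies
\begin{equation}\label{liouville}
\theta(X)=H,\qquad i_Xd\theta=-\tfrac12\,dH .
\end{equation}
We use Wadsley's Theorem in the following form, see \cite[Theorem A.26]{Besse} or \cite[Theorem 2.3]{MS}. The manifold is not assumed to be compact.

\begin{theorem}[Wadsley]\label{wadsley}
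If every orbit of a unit vector field on a connected Riemannian manifold is a closed geodesic, then the flow of this vector field is periodic.
\end{theorem}

The next proposition is a local version of the use made of this theorem in \cite{MS}.

\begin{proposition}\label{period}
Let $O\subset TM$ be a connected open set of closed spacelike vectors. Then there is $L>0$ such that
$$\phi_{L/\sqrt{H(v)}}(v)=v\qquad\text{for all }v\in O.$$
\end{proposition}

\begin{proof}
The set $O_1=\{v/\sqrt{H(v)},\ v\in O\}$ is open and connected in $\{H=1\}$. So is its saturation $V=\bigcup_t\phi_t(O_1)$, and all orbits of $X$ in $V$ are circles. By \eqref{liouville} we have $\theta(X)=1$ and $i_Xd\theta=0$ on $V$.

Choose a Riemannian metric on $V$ for which $X$ is a unit vector field orthogonal to $\ker\theta$. Then $\theta$ is the $1$-form dual to $X$, and the equation $i_Xd\theta=0$ says that the orbits of $X$ are geodesics of this metric. By Theorem \ref{wadsley} there is $L>0$ with $\phi_L=\id$ on $V$. The claim follows from \eqref{hom}.
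\end{proof}

\section{The Lightlike Case}

In this section $g$ is indefinite. The set $\NN=\{v\neq0,\ H(v)=0\}$ is a smooth hypersurface of $TM$. It is transverse to the fibres, so $\pi|_\NN$ is a submersion.

\begin{theorem}\label{local}
There is a countable union $\mathcal Z$ of smooth hypersurfaces of $\NN$ such that every weakly closed vector of $\NN\setminus\mathcal Z$ is both a limit of non-closed spacelike vectors and a limit of non-closed timelike vectors.
\end{theorem}

Let $\EE$ be the set of those $v\in\NN$ that have a neighborhood in $TM$ in which all spacelike vectors are closed, or one in which all timelike vectors are closed. It is open in $\NN$ and invariant under the geodesic flow and under positive dilations. We have to cover the weakly closed vectors of $\EE$ by countably many hypersurfaces. We begin with two lemmas, the first of which is the heart of the matter.

\begin{lemma}\label{key}
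Let $v_0\in\NN$ satisfy $\phi_T(v_0)=v_0$ with $T>0$. Let $\Sigma\subset TM$ be a hypersurface through $v_0$ transverse to $X$, and let $P(z)=\phi_{\tau(z)}(z)\in\Sigma$ be the smooth return map defined near $v_0$ with $\tau(v_0)=T$. If the restriction of $P$ to $\Sigma\cap\NN$ has the same $2$-jet at $v_0$ as the identity, then $v_0\notin\EE$.
\end{lemma}

\begin{proof}
Suppose that $v_0\in\EE$. Replacing $g$ by $-g$ if necessary, we may assume that all spacelike vectors near $v_0$ are closed. Since $dH\neq0$ at $v_0$, there is a neighborhood of $v_0$ whose spacelike part $O$ is connected and consists of closed vectors. Let $L$ be given by Proposition \ref{period}.

As $dH(X)=0$, the restriction of $H$ to $\Sigma$ is a submersion at $v_0$. We choose coordinates $(y,s)\in\R^{2n-2}\times\R$ on $\Sigma$, centered at $v_0$, with $s=H$. The map $P$ preserves $H$, so it reads
$$P(y,s)=(y+f(y,s),\,s).$$
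By assumption $f(y,0)=O(|y|^3)$. Hence there are $r,C>0$ such that $P$ is defined for $|y|\leq r$, $|s|\leq r$ and satisfies there
\begin{equation}\label{drift}
|f(y,s)|\leq C(|y|^3+|s|),\qquad T/2\leq\tau\leq2T .
\end{equation}
Put $z_s=(0,s)$. After decreasing $r$ we have $z_s\in O$ for $0<s\leq r$, and therefore
\begin{equation}\label{closes}
\phi_{L/\sqrt s}(z_s)=z_s .
\end{equation}

Let $A=(4L/T)^2$ and let $k$ be any integer so large that
$$A/k^2\leq r,\qquad 2CA/k\leq r,\qquad 8C^3A^2/k\leq1 .$$
We claim that for $0<s\leq A/k^2$ and $0\leq j\leq k$ the iterate $P^j(z_s)=(y_j,s)$ is defined and
\begin{equation}\label{stay}
|y_j|\leq2Cjs\leq 2CA/k .
\end{equation}
This is clear for $j=0$. If it holds for some $j<k$, then $|y_j|\leq r$ and
$$|y_j|^3\leq8C^3k^3s^3\leq\frac{8C^3A^2}{k}\,s\leq s .$$
So $P^{j+1}(z_s)$ is defined, and \eqref{drift} gives $|y_{j+1}|\leq|y_j|+2Cs$. This proves the claim.

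The time needed for these $k$ returns,
$$t_k(s)=\sum_{j=0}^{k-1}\tau\big(P^j(z_s)\big),$$
is a continuous function of $s\in(0,A/k^2]$ with values in $[kT/2,\,2kT]$. Thus the continuous function $L/\sqrt s-t_k(s)$ tends to $+\infty$ as $s\to0$. It is negative at $s=A/k^2$, where $L/\sqrt s=kT/4$.

Fix $a>0$, independent of $k$, with $\phi_a(v_0)\neq v_0$. By the intermediate value theorem there is $s_k\in(0,A/k^2)$ such that $L/\sqrt{s_k}=t_k(s_k)+a$. Now \eqref{closes} becomes
$$z_{s_k}=\phi_a\big(P^k(z_{s_k})\big).$$
As $k\to\infty$, both $z_{s_k}$ and $P^k(z_{s_k})$ tend to $v_0$, the latter by \eqref{stay}. We get $\phi_a(v_0)=v_0$, a contradiction.
\end{proof}

A smooth map is called \emph{flat} at a point if it vanishes there together with all its derivatives.

\begin{lemma}\label{flat}
Let $F=(F_1,\dots,F_m)$ be a smooth map on an open subset of $\R^d$. The zeros of $F$ at which $F$ is not flat lie in a countable union of smooth hypersurfaces.
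\end{lemma}

\begin{proof}
At such a point, consider a non-zero derivative of minimal order. It can be written $\partial_j\partial^\alpha F_i$, and the point lies on the hypersurface $\{\partial^\alpha F_i=0,\ \partial_j\partial^\alpha F_i\neq0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The space
$$W=\{(v,T,\lambda)\in\NN\times\R_{>0}\times\R_{>0},\ \phi_T(v)=\lambda v\}$$
is second countable. So it is enough to fix $(v_0,T_0,\lambda_0)\in W$ and to find countably many hypersurfaces of $\NN$ which contain $v$ whenever $(v,T,\lambda)\in W$ is close to $(v_0,T_0,\lambda_0)$ and $v\in\EE$.

The vector field $X$ and the radial vector field $Z$ are tangent to $\NN$ and independent. Let $S\subset\NN$ be a small disc of codimension $2$ through $v_0$ which is transverse to the planes they span. Then
$$\Xi(t,\rho,x)=\rho\,\phi_t(x),$$
for $(t,\rho)$ near $(0,1)$ and $x\in S$, is a diffeomorphism onto a neighborhood of $v_0$ in $\NN$. By the implicit function theorem, for each $x\in S$ close to $v_0$ there is a unique pair $(\tau(x),\ell(x))$ close to $(T_0,\lambda_0)$ such that
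\begin{equation}\label{return}
\phi_{\tau(x)}(x)=\ell(x)\,\Pi(x)\quad\text{with }\Pi(x)\in S .
\end{equation}
The maps $\tau$, $\ell$ and $\Pi$ are smooth.

Let $(v,T,\lambda)\in W$ be close to $(v_0,T_0,\lambda_0)$ and write $v=\Xi(t,\rho,x_0)$. By \eqref{hom}, the relation $\phi_T(v)=\lambda v$ gives $\phi_{\rho T+t-t/\lambda}(x_0)=\lambda x_0$. The uniqueness in \eqref{return} then shows that $\Pi(x_0)=x_0$. We will prove that, in a chart of $S$,
$$\text{if $\Pi-\id$ is flat at $x_0$, then $x_0\notin\EE$.}\eqno(*)$$
This finishes the proof. Indeed, if $v\in\EE$ then $x_0\in\EE$, so $x_0$ is a non-flat zero of $\Pi-\id$. By Lemma \ref{flat} it lies on one of countably many hypersurfaces $S_i$ of $S$, and $v$ lies on the hypersurface $\Xi(\cdot,\cdot,S_i)$ of $\NN$.

To prove $(*)$ we first control $\ell$. By \eqref{liouville}, the restriction of $\theta$ to $\NN$ is invariant under the flow and vanishes on $X$. It also vanishes on $Z$. Pulling $\theta$ back by both sides of \eqref{return} therefore gives
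$$\theta|_S=\ell\cdot\Pi^*(\theta|_S).$$
The form $\theta|_\NN$ has no zero because $\pi|_\NN$ is a submersion. As it vanishes on $X$ and $Z$, the form $\theta|_S$ has no zero either. Hence, if $\Pi-\id$ is flat at $x_0$, so is $\ell-1$. In particular $\phi_{\tau(x_0)}(x_0)=x_0$.

The vectors $\rho x$, with $\rho$ near $1$ and $x\in S$ near $x_0$, form a hypersurface $\Sigma_0$ of $\NN$ transverse to $X$. Extend it to a hypersurface $\Sigma$ of $TM$, transverse to $X$, with $\Sigma\cap\NN=\Sigma_0$ near $x_0$. Let $P$ be the return map of $\Sigma$ whose return time at $x_0$ is $\tau(x_0)$. By \eqref{hom} and \eqref{return},
$$P(\rho x)=\phi_{\tau(x)/\rho}(\rho x)=\rho\,\ell(x)\,\Pi(x).$$
So $P|_{\Sigma_0}$ agrees with the identity to infinite order at $x_0$, and Lemma \ref{key} yields $(*)$.
\end{proof}

A countable union of hypersurfaces is meagre and has measure zero. This gives the following corollary, whose first part contains Theorem \ref{main}.

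\begin{corollary}\label{generic}
Let $(M,g)$ be an indefinite pseudo-Riemannian manifold.
\begin{itemize}
\item[(1)] If all spacelike geodesics or all timelike geodesics are closed, then the weakly closed lightlike vectors lie in a countable union of hypersurfaces of $\NN$. In particular, almost every lightlike geodesic is non-closed.
\item[(2)] If all lightlike geodesics are weakly closed, then every lightlike vector is both a limit of non-closed spacelike vectors and a limit of non-closed timelike vectors.
\end{itemize}
\end{corollary}

\begin{proof}
In case (1) we have $\EE=\NN$. In case (2) the open set $\EE$ is contained in $\mathcal Z$, so it is empty.
\end{proof}

\section{An Anti-de Sitter Example}\label{example}

On a surface all of whose timelike geodesics are closed, no lightlike geodesic is closed \cite{MS}. This fails in dimension three, where the conclusion of Corollary \ref{generic}(1) is optimal.

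\begin{proposition}
There is a Lorentzian $3$-manifold all of whose timelike geodesics are closed and whose closed lightlike vectors form a non-empty hypersurface of $\NN$.
\end{proposition}

\begin{proof}
We endow $G=\operatorname{SL}(2,\R)$ with the bi-invariant Lorentzian metric given on the Lie algebra by $g(B,B)=-\det B$. Its geodesics are the curves $t\mapsto\exp(tB)x$. If $B$ is timelike of unit length, then $B^2=-I$ and $\exp(2\pi B)=I$. So the timelike geodesics of $G$, and of all its quotients, are closed.

Let $\Gamma$ be the group generated by $\exp E$, where $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and let $M=\Gamma\backslash G$. The lightlike vectors of $G$ correspond to the pairs $(x,B)$ with $B\neq0$ nilpotent. If the projection of the corresponding geodesic to $M$ is closed, then $\exp(TB)=\exp(kE)$ for some $T>0$ and $k\in\Z$. The exponential map is injective on nilpotent matrices, so $B\in\R E$. Conversely, every non-zero $B\in\R E$ gives a closed geodesic of $M$. It remains to note that $\R E\setminus\{0\}$ has codimension one in the cone of non-zero nilpotent matrices.
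\end{proof}

\section{The Lorentzian Case}

By a closed timelike curve we mean a smooth map of the circle into $M$ with timelike velocity. Every compact Lorentzian manifold contains one: apply \cite[Lemma 14.10]{ONeill} to a time-oriented finite cover and round off the corners.

\begin{theorem}\label{lorentz}
Let $(M,g)$ be a Lorentzian manifold of dimension $n\geq3$ all of whose spacelike geodesics are closed, and let $\widetilde M$ be its universal cover. Then either $M$ is non-compact and contains no closed timelike curve, or $M$ is compact and of one of the following types.
\begin{itemize}
\item[(a)] $\pi_1(M)$ is finite, $n$ is odd and $\widetilde M$ has the $\Z_2$-homology of $S^n$.
\item[(b)] $\pi_1(M)$ contains $\Z$ with finite index and $H^*(\widetilde M;\Z_2)\cong\Z_2[x]/(x^{m+1})$ with $m\deg x=n-1$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) De Sitter space realizes the first alternative. We know of no example for the second.

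(ii) The roles of spacelike and timelike cannot be exchanged. If the group $\Gamma$ of Section \ref{example} is replaced by a cocompact lattice, one obtains a compact aspherical $3$-manifold all of whose timelike geodesics are closed.

(iii) For $n=3$ it follows from the geometrization theorem that a manifold of type (a) or (b) is finitely covered by $S^3$ or by $S^2\times S^1$.
\end{remark}

The proof uses two known theorems. Homology is taken with coefficients in $\Z_2$ throughout.

Let $N$ be a closed connected manifold, $\eta\subset N$ an embedded circle and $q\in N\setminus\eta$. Let $\PP(\eta,q)$ be the space of paths from $\eta$ to $q$. Let $h$ be a smooth positive function on $T^*N$ minus the zero section, positively homogeneous of degree one. Its Hamiltonian flow $\psi_t$ on $Y=\{h=1\}$ is the Reeb flow of the Liouville form. The conormal bundle of $\eta$ meets $Y$ in a Legendrian submanifold $\Lambda$.

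A \emph{chord} is a pair $(\xi,t)\in\Lambda\times\R_{>0}$ with $\pi(\psi_t(\xi))=q$. Its \emph{index} $\ind(\xi,t)$ is the Maslov index \cite{RS} of the path of Lagrangian subspaces $d\psi_s(T_\xi\Lambda)$, $0\leq s\leq t$, of the contact distribution, relative to the tangent spaces of the fibres of $Y\to N$. The sign is chosen so that conjugate points of Riemannian geodesics count positively.

\begin{theorem}\label{floer}
Assume that $q$ is a regular value of the map $(\xi,t)\mapsto\pi(\psi_t(\xi))$ on $\Lambda\times\R_{>0}$. Then for every $j$ there are at least $\dim H_j(\PP(\eta,q))$ chords of index $j+c$, where $c$ is a constant independent of $j$.
\end{theorem}

These are the Morse inequalities for the wrapped Floer homology of the conormal bundle of $\eta$ and the fibre $T_q^*N$. The two Lagrangians are disjoint, so this homology is generated by the chords, graded by their index up to a shift. It does not depend on $h$, see \cite{AS,Ritter}. It is isomorphic to $H_*(\PP(\eta,q))$ by the theorem of Abbondandolo, Portaluri and Schwarz \cite{APS}.

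The second theorem is due to McCleary \cite{McCleary}; see also \cite[Theorem 1.5]{JM}.

\begin{theorem}[McCleary]\label{mccleary}
Let $Q$ be a simply connected space such that $H^*(Q;\Z_2)$ is finite-dimensional. If the numbers $\dim H_j(\Omega Q;\Z_2)$ are bounded, then the algebra $H^*(Q;\Z_2)$ is generated by one element.
\end{theorem}

In the next two lemmas $(M,g)$ is as in Theorem \ref{lorentz}.

\begin{lemma}\label{cover}
There is $T>0$ such that $\phi_T$ is the identity on the unit spacelike vectors of every connected covering of $M$.
\end{lemma}

\begin{proof}
The unit spacelike vectors at a point form a copy of $S^{n-2}\times\R$, which is connected since $n\geq3$. So the bundles $U$ and $\widetilde U$ of unit spacelike vectors of $M$ and $\widetilde M$ are connected. By Proposition \ref{period} there is $L>0$ with $\phi_L=\id$ on $U$. On $\widetilde U$ the map $\phi_L$ is then a deck transformation of $\widetilde U\to U$, that is, $\phi_L=d\sigma$ for some $\sigma\in\pi_1(M)$. By \eqref{hom} with $\rho=-1$ we have, for $v\in\widetilde U$,
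$$\phi_{-L}(v)=-\phi_L(-v)=-d\sigma(-v)=\phi_L(v).$$
Hence $\phi_{2L}=\id$ on $\widetilde U$, and $T=2L$ has the required property.
\end{proof}

\begin{lemma}\label{loop}
Let $M'$ be a connected covering of $M$ containing an embedded closed timelike curve $\eta$. Then $M'$ is compact. Moreover, the numbers $\dim H_j(\PP(\eta,q))$ are either bounded, or zero for all large $j$.
\end{lemma}

\begin{proof}
We identify $TM'$ with $T^*M'$ by means of $g$. Since $\eta$ is timelike and $g$ is Lorentzian, $g$ is positive definite on the normal bundle of $\eta$. The set $\Lambda$ of unit normal vectors is therefore an $S^{n-2}$-bundle over $\eta$, and so it is compact and connected. By Lemma \ref{cover} its saturation
$$K=\bigcup_{t\in\R}\phi_t(\Lambda)=\bigcup_{0\leq t\leq T}\phi_t(\Lambda)$$
is a compact connected subset of $\{H=1\}$.

Using a partition of unity and an auxiliary Riemannian norm, we can find a positive function $h$, homogeneous of degree one, which equals $\sqrt H$ on a conical neighborhood of $K$. The Hamiltonian vector field of $\sqrt H$ along $\{H=1\}$ is $X$. So for any such $h$ we have $\psi_t=\phi_t$ on $K$ for all $t$.

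Suppose that $M'$ is not compact. Choose a compact connected domain $D\subset M'$ with smooth boundary whose interior contains $\pi(K)$. Its boundary is not empty. Let $N$ be the double of $D$, choose $h$ as above on $T^*N$, and let $q\in\partial D$. There is no chord from $\eta$ to $q$, although $H_0(\PP(\eta,q))\neq0$. This contradicts Theorem \ref{floer}, so $M'$ is compact. (This step is also a case of the results of \cite{GKS} on non-negative isotopies.)

Now take $N=M'$. The map $(\xi,t)\mapsto\pi(\psi_t(\xi))$ is defined on the closed $n$-manifold $\Lambda\times\R/T\Z$. By Sard's theorem it has a regular value $q\notin\eta$, and $q$ has finitely many preimages. Thus there are finitely many chords $(\xi_i,t_i)$, $1\leq i\leq p$, with $0<t_i<T$, and every chord is of the form $(\xi_i,t_i+kT)$ with $k\geq0$.

As $\psi_T$ is the identity on $\Lambda$, the path $d\psi_s(T_\xi\Lambda)$, $0\leq s\leq T$, is a loop for each $\xi\in\Lambda$. Its Maslov index $\mu$ is a homotopy invariant, so it does not depend on the point $\xi$ of the connected manifold $\Lambda$. The Maslov index is additive under concatenation, whence
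$$\ind(\xi_i,t_i+kT)=\ind(\xi_i,t_i)+k\mu .$$
If $\mu\neq0$, there are at most $p$ chords of each index. If $\mu=0$, only finitely many indices occur. We conclude by Theorem \ref{floer}, noting that the homotopy type of $\PP(\eta,q)$ does not depend on $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lorentz}]
If $M$ contains no closed timelike curve, then it is non-compact and we are done. So let $\eta$ be a closed timelike curve. Being timelike is a $C^1$-open condition and $n\geq3$, so we may assume that $\eta$ is embedded. It lifts to an embedded closed curve in the covering $M_\eta$ associated with the cyclic subgroup of $\pi_1(M)$ that it generates. By Lemma \ref{loop}, $M_\eta$ is compact. Hence $M$ is compact and this cyclic subgroup has finite index. There are two cases.

Suppose first that $\pi_1(M)$ is finite. We apply Lemma \ref{loop} to $\widetilde M$ and to a component of the preimage of $\eta$. This curve is contractible, so the path space is homotopy equivalent to $S^1\times\Omega\widetilde M$. In this case the top non-zero homology group of $\widetilde M$ has degree $r=n$.

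Suppose next that $\pi_1(M)$ is infinite, so that $\pi_1(M_\eta)\cong\Z$. We apply Lemma \ref{loop} to $M_\eta$. The path space is the homotopy fibre of the inclusion of $\eta$ into $M_\eta$, which is an isomorphism on fundamental groups. It is therefore homotopy equivalent to $\Omega\widetilde M$. Since $\widetilde M$ is non-compact, $H_j(\widetilde M)=0$ for $j\geq n$. The Wang sequence of the infinite cyclic covering $\widetilde M\to M_\eta$ then embeds $H_n(M_\eta)=\Z_2$ into $H_{n-1}(\widetilde M)$. In this case the top non-zero homology group of $\widetilde M$ has degree $r=n-1$.

In both cases the numbers $\dim H_j(\Omega\widetilde M)$ are bounded, or zero for large $j$. The second possibility is excluded by Serre's classical argument. If $s$ were the top degree of $H_*(\Omega\widetilde M)$, then the non-zero term $E^2_{r,s}$ would survive in the spectral sequence of the path fibration of $\widetilde M$, whose total space is contractible. So these numbers are bounded, and in particular finite. The same spectral sequence shows, by induction on the degree, that $H_*(\widetilde M)$ is finite-dimensional. Theorem \ref{mccleary} now gives
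$$H^*(\widetilde M;\Z_2)\cong\Z_2[x]/(x^{m+1}),\qquad md=r,\qquad d=\deg x\geq2 .$$
If $\pi_1(M)$ is infinite, this is (b).

If $\pi_1(M)$ is finite, then $\widetilde M$ is a closed Lorentzian manifold, and so $0=\chi(\widetilde M)=\sum_{i=0}^m(-1)^{id}$. This forces $d$ to be odd. Since $H^{2d-1}(\widetilde M)=0$, we get
$$x^2=\operatorname{Sq}^dx=\operatorname{Sq}^1\operatorname{Sq}^{d-1}x=0 .$$
Hence $m=1$ and $n=d$, which is (a).
\end{proof}

Together with the two-dimensional case, which is proved in \cite{MS}, this gives:

\begin{corollary}\label{nonnull}
Let $(M,g)$ be a Lorentzian manifold which is not a compact manifold of dimension at least $3$ and of type (a) or (b). Then $M$ contains a non-closed geodesic that is spacelike or timelike. More precisely, if all spacelike geodesics are closed, then no timelike geodesic is closed and almost no lightlike geodesic is closed.
\end{corollary}

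\begin{proof}
The timelike geodesics are handled by Theorem \ref{lorentz} if $n\geq3$ and by \cite[Section 6]{MS} if $n=2$. The lightlike geodesics are handled by Corollary \ref{generic}.
\end{proof}

We end with a comment on what is left open. By Corollary \ref{generic}, if the lightlike geodesics are all closed, then neither the spacelike nor the timelike ones are. The natural remaining statement is that the spacelike and the timelike geodesics of an indefinite metric are never all closed at the same time. Corollary \ref{nonnull} proves this only in Lorentzian signature and outside the types (a) and (b).

These two types cannot be removed by the argument above, which uses only the geodesics normal to one closed timelike curve. Those geodesics are indeed all closed, with a common length, for a Hopf fibre in a Lorentzian Berger sphere and for a circle $S^1\times\{x\}$ in the Einstein universe $S^1\times S^{n-1}$. The first manifold is of type (a) and the second is of type (b).

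\begin{thebibliography}{99}

\bibitem{APS} A. Abbondandolo, A. Portaluri, M. Schwarz, \emph{The homology of path spaces and Floer homology with conormal boundary conditions}, J. Fixed Point Theory Appl. 4 (2008), 263--293.

\bibitem{AS} M. Abouzaid, P. Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010), 627--718.

\bibitem{ABZ} S. Allout, A. Belkacem, A. Zeghib, \emph{On closed geodesics in Lorentz manifolds}, arXiv:2307.16810.

\bibitem{Besse} A. L. Besse, \emph{Manifolds all of whose geodesics are closed}, Ergebnisse der Mathematik und ihrer Grenzgebiete 93, Springer, 1978.

\bibitem{Bott} R. Bott, \emph{On manifolds all of whose geodesics are closed}, Ann. of Math. 60 (1954), 375--382.

\bibitem{CN} V. Chernov, S. Nemirovski, \emph{Non-negative Legendrian isotopy in $ST^*M$}, Geom. Topol. 14 (2010), 611--626.

\bibitem{CFP} V. Colin, E. Ferrand, P. Pushkar', \emph{Positive isotopies of Legendrian submanifolds and applications}, Int. Math. Res. Not. (2017).

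\bibitem{Dahinden} L. Dahinden, \emph{The Bott--Samelson theorem for positive Legendrian isotopies}, arXiv:1610.02254.

\bibitem{FLS} U. Frauenfelder, C. Labrousse, F. Schlenk, \emph{Slow volume growth for Reeb flows on spherizations and contact Bott--Samelson theorems}, J. Topol. Anal. 7 (2015), 407--451.

\bibitem{Guillemin} V. Guillemin, \emph{Cosmology in $(2+1)$-dimensions, cyclic models, and deformations of $M_{2,1}$}, Annals of Mathematics Studies 121, Princeton University Press, 1989.

\bibitem{GKS} S. Guillermou, M. Kashiwara, P. Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. 161 (2012), 201--245.

\bibitem{JM} J. D. S. Jones, J. McCleary, \emph{String homology, and closed geodesics on manifolds which are elliptic spaces}, arXiv:1409.8643.

\bibitem{McCleary} J. McCleary, \emph{On the mod $p$ Betti numbers of loop spaces}, Invent. Math. 87 (1987), 643--654.

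\bibitem{MS} P. Mounoud, S. Suhr, \emph{Pseudo-Riemannian geodesic foliations by circles}, Math. Z. 274 (2013), 225--238; arXiv:1112.5652.

\bibitem{MS2} P. Mounoud, S. Suhr, \emph{On spacelike Zoll surfaces with symmetries}, J. Differential Geom. 102 (2016), 243--284; arXiv:1402.5377.

\bibitem{ONeill} B. O'Neill, \emph{Semi-Riemannian geometry}, Academic Press, 1983.

\bibitem{Ritter} A. F. Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. 6 (2013), 391--489.

\bibitem{RS} J. Robbin, D. Salamon, \emph{The Maslov index for paths}, Topology 32 (1993), 827--844.

\bibitem{Suhr} S. Suhr, \emph{A counterexample to Guillemin's Zollfrei conjecture}, J. Topol. Anal. 5 (2013), 251--260.

\bibitem{Sullivan} D. Sullivan, \emph{A counterexample to the periodic orbit conjecture}, Publ. Math. IH\'ES 46 (1976), 5--14.

\bibitem{Wadsley} A. W. Wadsley, \emph{Geodesic foliations by circles}, J. Differential Geom. 10 (1975), 541--549.

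\end{thebibliography}

\end{document}
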